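\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\underline{s}}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\boldsymbol T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[The model for $\K$-homogeneous tuples]{A short proof of the model theorem for $\K$-homogeneous tuples of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A13, 47B32, 46E20, Secondary 32M15}
\keywords{$\K$-homogeneous tuple, bounded symmetric domain, reproducing kernel, bounded point evaluation}

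\begin{abstract}
Let $\Omega\subset\mathbb C^d$ be an irreducible bounded symmetric domain and let $\K$ be the identity component of its group of linear automorphisms. Ghara, Kumar and Pramanick showed that every $\K$-homogeneous tuple in their class $\mathcal A\K(\Omega)$ is modelled by the coordinate multiplications on a Hilbert space of holomorphic functions with a $\K$-invariant kernel. We give a short direct proof. A single inequality defines the intertwining map on the given Hilbert space. No completion is formed, no kernel series is estimated, and Arazy's description of invariant Hilbert spaces is not used. The proof needs eigenvalues on only one ray. It also shows that the local uniform boundedness of evaluations, so far a hypothesis in higher multiplicity, is automatic.
\end{abstract}

\maketitle

\section{Introduction}

An injective unilateral weighted shift is unitarily equivalent to each of its rotations, and it can be realized as multiplication by $z$ on a space of power series \cite{Sh}. Chavan and Yakubovich \cite{CY} obtained such a realization for spherical tuples, for which the unitary group $\mathcal U(d)$ takes the place of the circle. Ghara, Kumar and Pramanick \cite{GKP} passed from the Euclidean ball to bounded symmetric domains. Their main result is a model theorem \cite[Theorem 2.3]{GKP}. It reduces questions of boundedness, similarity and membership in the Cowen--Douglas class to questions about a sequence of positive numbers; see also \cite{KM} for subnormality. The purpose of this note is to simplify its proof.

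Let $\Omega\subset\mathbb C^d$ be an irreducible bounded symmetric domain of rank $r$, realized as the open unit ball of a Cartan factor \cite{Loos}. Let $\K$ be the identity component of its group of linear automorphisms. We use orthonormal coordinates, so that $\K\subseteq\mathcal U(d)$. If $k\in\K$ has components $k_1,\dots,k_d$ and $\T=(T_1,\dots,T_d)$ is a commuting tuple of bounded operators on a Hilbert space $\cH$, put $k\cdot\T=(k_1(\T),\dots,k_d(\T))$.

\begin{definition}
The tuple $\T$ is \emph{$\K$-homogeneous} if each $k\in\K$ admits a unitary $\Gamma(k)$ on $\cH$ with $\Gamma(k)^*T_j\Gamma(k)=k_j(\T)$ for $1\le j\le d$.
\end{definition}

Some notation is needed to state the theorem. Fix a frame $e_1,\dots,e_r$ of minimal tripotents and put
\[
c=e_1+\dots+e_r .
\]
We assume that the coordinates satisfy $t\bar c\in\Omega$ for $0<t<1$. This holds in the setting of \cite{GKP}, where $\Omega$ is classical and stable under conjugation. For an exceptional domain it can be arranged by taking the first basis vector along $c$.

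The space $\cP$ of polynomials carries the $\K$-invariant Fischer--Fock inner product
\[
\inp pq_{\cF}=\pi^{-d}\int_{\mathbb C^d}p(z)\overline{q(z)}\,e^{-|z|^2}\,dm(z).
\]
Under composition with $\K$, it is the direct sum of mutually inequivalent irreducible subspaces $\cP_{\s}$, see \cite{Up,FK}. These are indexed by the signatures $\s=(s_1,\dots,s_r)$, where $s_1\ge\dots\ge s_r\ge0$ are integers. Each $\cP_{\s}$ lies in the space $\cP_{|\s|}$ of homogeneous polynomials of degree $|\s|=s_1+\dots+s_r$. We write $K_{\s}$ for the reproducing kernel of $(\cP_{\s},\inp\cdot\cdot_{\cF})$.

Finally, $\ker D_{\T^*}=\bigcap_j\ker T_j^*$, the set of joint eigenvalues of $\T^*$ is $\sigma_p(\T^*)$, and $\Hol(\Omega)$ has the topology of locally uniform convergence.

\begin{definition}[\cite{GKP}]\label{def:AK}
The class $\mathcal A\K(\Omega)$ consists of the $\K$-homogeneous tuples $\T$ for which
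\begin{enumerate}
\item[(i)] $\ker D_{\T^*}$ is spanned by one unit vector $e$;
\item[(ii)] $\{p(\T)e:p\in\cP\}$ is dense in $\cH$;
\item[(iii)] $\Omega\subseteq\sigma_p(\T^*)$.
\end{enumerate}
\end{definition}

The model theorem identifies such a tuple with the coordinate multiplications on a space with kernel $\sum_{\s}a_{\s}^{-1}K_{\s}$. The proof in \cite{GKP} puts the norm $\|p(\T)e\|$ on $\cP$, shows that evaluation at each point of $\Omega$ is bounded, and completes. It then remains to show that the kernel series converges, that it does so locally uniformly, and that the completion is the corresponding space of holomorphic functions. This is the analytic part of the theorem, and it does not follow from bounded evaluations alone (Remark \ref{rem:example}). It is taken from Arazy \cite[Proposition 3.4]{Arazy}. The later proof of Ghara, Kumar, Misra and Pramanick \cite[Theorem 2.1]{GKMP} allows $\ker D_{\T^*}$ to have any finite dimension. It also forms a completion, and it assumes that the evaluations are locally uniformly bounded.

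In Section 2 we replace the analytic part by the inequality
\[
\sup_{t\Omega}|p|\le C_t\,\|p(\T)e\|,\qquad p\in\cP,\quad 0<t<1,
\]
which comes from one eigenvector and the maximum principle. It shows at once that $p(\T)e\mapsto p$ extends to a map of $\cH$ into $\Hol(\Omega)$, and the range of this map is the model. The kernel series appears last, as the orthogonal expansion of a vector already known to exist, so its convergence needs no argument. In Section 3, which is not needed for the main theorem, the same inequality removes the extra hypothesis of \cite{GKMP}.

Several ingredients are borrowed. The invariance of $\|p(\T)e\|$ and the use of Schur's lemma come from \cite[Lemmas 2.8--2.10]{CY} and \cite[Lemma 2.2]{GKP}, and evaluation by means of an eigenvector is as in \cite{GKP}. We reprove these steps. The closest precedent for the inequality is due to Engli\v s, Hazra and Pramanick \cite[Proposition 2.1]{EHP}, who apply the same maximum principle to each $K_{\s}$ to obtain a convergence test for invariant series; compare also \cite[\S3]{FK}. Our contribution is to apply it to the norm $\|p(\T)e\|$ before anything is decomposed, which makes both such a test and the completion unnecessary. Arazy's proposition is referred to here as quoted in \cite[Proposition 2.1]{GKP}; we have not compared our argument with its original proof.

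\section{Model for tuples in $\mathcal A\K(\Omega)$}

We first recall the classical maximum principle for $\Omega$, with its short proof.

\begin{proposition}\label{prop:max}
Every $p\in\cP$ satisfies $\sup_\Omega|p|\le\max_{k\in\K}|p(kc)|$.
\end{proposition}

\begin{proof}
Each point of $\Omega$ has the form $k\sum_j\zeta_je_j$ with $k\in\K$ and $|\zeta_j|<1$, and $\sum_j\zeta_je_j\in\K c$ when all $|\zeta_j|=1$. (See \cite[\S\S3--6]{Loos}; for matrices this is the singular value decomposition.) The polynomial $\zeta\mapsto p(k\sum_j\zeta_je_j)$ attains its maximum modulus over the closed polydisc on the torus.
\end{proof}

The next lemma contains the only estimate that we need.

\begin{lemma}\label{lem:key}
Let $\T\in\mathcal A\K(\Omega)$ and $0<t<1$. There is a constant $C_t$ such that, for all $p\in\cP$ and $k\in\K$,
\begin{align}
\|(p\circ k)(\T)e\|&=\|p(\T)e\|,\label{eq:inv}\\
\sup_{t\Omega}|p|&\le C_t\,\|p(\T)e\|.\label{eq:key}
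\end{align}
\end{lemma}

\begin{proof}
Since $T_j^*\Gamma(k)e=\Gamma(k)k_j(\T)^*e=0$ for all $j$, the vector $\Gamma(k)e$ is a unimodular multiple of $e$. As $(p\circ k)(\T)=\Gamma(k)^*p(\T)\Gamma(k)$, this gives \eqref{eq:inv}.

Let $x\ne0$ be a joint eigenvector of $\T^*$ with eigenvalue $t\bar c$. Then $\inp{q(\T)e}{x}=q(tc)\inp ex$ for all $q\in\cP$. By (ii), $\inp ex\neq0$, and we scale $x$ so that $\inp ex=1$. Proposition \ref{prop:max}, applied to $p(t\,\cdot)$, and \eqref{eq:inv} now give
\[
\sup_{t\Omega}|p|\le\max_{k\in\K}|(p\circ k)(tc)|
=\max_{k\in\K}|\inp{(p\circ k)(\T)e}{x}|\le\|x\|\,\|p(\T)e\|.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{GKP}}]\label{thm:main}
Let $\T\in\mathcal A\K(\Omega)$. There are numbers $a_{\s}>0$, with $a_{\underline0}=1$, such that
\[
K(z,w)=\sum_{\s}a_{\s}^{-1}K_{\s}(z,w),\qquad z,w\in\Omega,
\]
is the reproducing kernel of a Hilbert space $H_K$ of holomorphic functions on $\Omega$, and $\T$ is unitarily equivalent to the tuple of multiplications by $z_1,\dots,z_d$ on $H_K$.
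\end{theorem}

\begin{proof}
Every compact subset of $\Omega$ lies in some $t\Omega$ with $t<1$. Hence, by \eqref{eq:key} and (ii), the rule $p(\T)e\mapsto p$ is well defined and extends to a continuous linear map
\[
U:\cH\to\Hol(\Omega),\qquad\text{with}\quad UT_jh=z_j\,Uh\quad(h\in\cH).
\]

By Lemma \ref{lem:key}, $\inp{p(\T)e}{q(\T)e}$ is a $\K$-invariant inner product on $\cP$. On $\cP_{\s}\times\cP_{\s'}$ it equals $\inp{Ap}{q}_{\cF}$ for a linear map $A:\cP_{\s}\to\cP_{\s'}$, which commutes with $\K$. By Schur's lemma, $A=0$ if $\s\ne\s'$, and $A$ is a scalar $a_{\s}>0$ if $\s=\s'$. In particular $a_{\underline0}=\|e\|^2=1$.

By (ii), each $h\in\cH$ is therefore an orthogonal sum $h=\sum_{\s}p_{\s}(\T)e$ with $p_{\s}\in\cP_{\s}$. By continuity, $Uh=\sum_{\s}p_{\s}$ locally uniformly, so the Taylor term of $Uh$ of degree $m$ is $\sum_{|\s|=m}p_{\s}$. Thus $Uh=0$ forces every $p_{\s}$ to vanish, and $U$ is injective.

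Give $H_K=U\cH$ the norm that makes $U$ unitary. Then $U$ carries $T_j$ to multiplication by $z_j$. Point evaluations on $H_K$ are continuous, so it has a reproducing kernel $K$. Moreover, $H_K$ is the orthogonal sum of the spaces $(\cP_{\s},a_{\s}\inp\cdot\cdot_{\cF})$. The component of $K(\cdot,w)$ in $\cP_{\s}$ represents evaluation at $w$ on that space, so it is $a_{\s}^{-1}K_{\s}(\cdot,w)$. Summing the components and evaluating at $z$ gives the formula for $K$.
\end{proof}

\begin{remark}\label{rem:ray}
The proof works unchanged if (iii) is weakened to
\[
t\bar c\in\sigma_p(\T^*)\quad\text{for a sequence of numbers }t\uparrow1 .
\]
Here $c$ cannot be replaced by any point $b\in\partial\Omega\setminus\K c$. Indeed, such a point has Euclidean norm $|b|<|c|$. The Drury--Arveson shift multiplied by $|b|$ is $\K$-homogeneous and satisfies (i) and (ii). The joint eigenvalues of its adjoint form the open Euclidean ball of radius $|b|$. This ball contains $t\bar b$ for $0<t<1$, but it omits $t\bar c$ for $t$ near $1$, which rules out the conclusion of Theorem \ref{thm:main}.
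\end{remark}

\begin{remark}\label{rem:example}
Without homogeneity, (i)--(iii) do not yield any model on a space of holomorphic functions on $\Omega$. Let $\Omega$ be the unit disc and let $T(f,\lambda)=(zf,\lambda+f(0))$ on $H^2\oplus\mathbb C$. Then $\ker T^*$ is spanned by $e=(1,0)$, and $p(T)e=(p,\,p(1)-p(0))$. For $p=(z+\dots+z^m)/m$ these vectors tend to $(0,1)$, so $e$ is cyclic. For $|w|<1$, the vector $((1-wz)^{-1},0)$ is an eigenvector of $T^*$ with eigenvalue $w$. However, $T$ fixes $(0,1)$, whereas multiplication by $z$ fixes no non-zero holomorphic function.
\end{remark}

\section{Model in higher multiplicity}

In this section $\T$ is a $\K$-homogeneous tuple for which $E=\ker D_{\T^*}$ has finite dimension $n$ and is cyclic. For an $E$-valued polynomial $f=\sum_ip_i\xi_i$, with $p_i\in\cP$ and $\xi_i\in E$, put $f(\T)=\sum_ip_i(\T)\xi_i$. Cyclicity means that these vectors are dense in $\cH$. A point $w$ is a \emph{bounded point evaluation} if $\|f(w)\|\le C_w\|f(\T)\|$ for some constant $C_w$ and all $f$.

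The class $\mathcal A_n\K(\Omega)$ of \cite{GKMP} is defined by two further requirements: every $w\in\Omega$ is a bounded point evaluation, and the constants $C_w$ can be chosen locally bounded. Since Lemma \ref{lem:key} made no use of the spaces $\cP_{\s}$, its proof carries over and shows that the second requirement is redundant. We obtain \cite[Theorem 2.1]{GKMP} under a weaker hypothesis.

\begin{theorem}
Suppose that $tc$ is a bounded point evaluation for a sequence of numbers $t\uparrow1$. Then $\T\in\mathcal A_n\K(\Omega)$, and $\T$ is unitarily equivalent to the tuple of coordinate multiplications on a reproducing kernel Hilbert space of $E$-valued holomorphic functions on $\Omega$. The kernel satisfies $K(kz,kw)=u_kK(z,w)u_k^*$ for certain unitaries $u_k$ on $E$, $k\in\K$.
\end{theorem}

\begin{proof}
As in Lemma \ref{lem:key}, $\Gamma(k)$ maps $E$ into itself, so it restricts to a unitary $u_k$ on $E$. The polynomial $f^k(z)=u_k^*f(kz)$ satisfies $f^k(\T)=\Gamma(k)^*f(\T)$. Hence, for $t$ in the given sequence,
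\[
\|f(tkc)\|=\|f^k(tc)\|\le C_{tc}\|f(\T)\|,\qquad k\in\K .
\]
Proposition \ref{prop:max}, applied to $\inp{f(t\,\cdot)}{\xi}$ for unit vectors $\xi\in E$, gives $\sup_{t\Omega}\|f\|\le C_{tc}\|f(\T)\|$. Thus $\T\in\mathcal A_n\K(\Omega)$, and $f(\T)\mapsto f$ extends to a continuous linear map $U:\cH\to\Hol(\Omega,E)$ with
\begin{equation}\label{eq:cov}
UT_jh=z_j\,Uh,\qquad (Uh)(kz)=u_k\,(U\Gamma(k)^*h)(z).
\end{equation}

To see that $U$ is injective, take $k=\lambda I\in\K$, where $|\lambda|=1$ and $\lambda$ is not a root of unity. Choose a basis $\xi_1,\dots,\xi_n$ of $E$ with $u_k^*\xi_i=\mu_i\xi_i$. Let $\mathcal Q_\gamma$ be the sum of those spaces $\cP_m\xi_i$ for which $\lambda^m\mu_i=\gamma$. It has at most $n$ summands, and $\Gamma(k)^*f(\T)=\gamma f(\T)$ for $f\in\mathcal Q_\gamma$. Distinct eigenspaces of a unitary are orthogonal, so by cyclicity each $h\in\cH$ is an orthogonal sum $\sum_\gamma f_\gamma(\T)$ with $f_\gamma\in\mathcal Q_\gamma$. Then $Uh=\sum_\gamma f_\gamma$ locally uniformly. Different $f_\gamma$ involve different monomials $z^\alpha\xi_i$, so $Uh=0$ implies $h=0$.

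Transport the norm of $\cH$ to $U\cH$. The kernel of this space is $K(z,w)=V_zV_w^*$, where $V_zh=(Uh)(z)$. By \eqref{eq:cov}, $U$ carries $T_j$ to multiplication by $z_j$, and $V_{kz}=u_kV_z\Gamma(k)^*$. The last identity gives the transformation rule for $K$.
\end{proof}

\end{document}
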